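\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On nodal deformations of surfaces with a double line]
{On nodal deformations of surfaces in $\mathbb P^3$ with a double line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Ciliberto and Galati: a general surface of degree $n\geq 3$ in $\mathbb P^3$ with a double line is a limit of surfaces with $2\lfloor (3n-4)/2\rfloor$ nodes imposing independent conditions. The proof works for every surface whose only singularities are ordinary singularities along a line. We also show that this number of nodes cannot be exceeded.
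\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V_{n,\delta}\subset|\mathcal O_{\mathbb P^3}(n)|$ denote the \emph{Severi variety} of complex surfaces of degree $n$ whose singular locus consists of exactly $\delta$ nodes. An irreducible component of $V_{n,\delta}$ is \emph{regular} if the nodes of its general member impose independent conditions on forms of degree $n$. By semicontinuity, it is enough to check this on one member. For a singular surface $S$ of degree $n$, let $\delta_S$ be the largest $\delta$ with $[S]\in\overline{V_{n,\delta}}$. Ciliberto and Galati \cite{CG} raised the following:

\begin{problem}\label{prob}
Given $S$, find the Severi varieties having $[S]$ in their closure, and determine $\delta_S$.
\end{problem}

For an irreducible plane curve the analogous number is the difference between the arithmetic and the geometric genus. This goes back to Albanese, with proofs by Arbarello--Cornalba and Zariski (see \cite[\S 1]{CG}). For surfaces, two cases are studied in \cite{CG}. One is that of an isolated multiple point, on which Kloosterman \cite{Kl} has since obtained further bounds. The other, which is our subject, is that of a surface with \emph{ordinary singularities along a line} $R$. This means that $S$ is double along $R$, with local analytic equation $xy=0$, except at finitely many \emph{pinch points}, where the equation is $x^2-zy^2=0$.

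Throughout, we write
$$
3n-4=2\ell+\epsilon,\qquad \epsilon\in\{0,1\}.
$$
The main theorem of \cite{CG} (Theorem 5.7 there, completed by Remark 5.8) states that a general such surface lies in the closure of a regular component of $V_{n,2\ell}$, with two nodes tending to each of $\ell$ pinch points chosen at will. The proof in \cite{CG}, which is the only one we know of, glues the normalization of $S$ to an auxiliary rational surface with $2\ell$ nodes, inside a degeneration of $\mathbb P^3$. The auxiliary surface is built from plane models of hyperelliptic curves and a linear system with infinitely near base points. The independence of its nodes is deduced from the classification of defective surfaces, and the union is deformed by the results of \cite{CG0}.

We reprove this result, without the generality assumption, in Theorem \ref{thm:main}. In Section \ref{sec:scale} the deformation theory is replaced by a rescaling of coordinates and the implicit function theorem. In Section \ref{sec:conic} the auxiliary surface is obtained by bordering the $2\times2$ matrix of the tangent cones of $S$ along $R$. Its existence comes from a count of equations, and the independence of its nodes from Cramer's rule. Section \ref{sec:line} puts the two steps together. No result of \cite{CG} or \cite{CG0} is used.

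Section \ref{sec:compl} contains two complements, which are not needed for Theorem \ref{thm:main}. Theorem \ref{thm:max} shows that $\delta_S=2\ell$. In \cite[Rem.~5.9]{CG} maximality is obtained for $n$ even and among regular components, and the case of odd $n$ is left open. Corollary \ref{cor:point} recovers in a few lines the deformation theorem for multiple points \cite[Thm.~3.3]{CG}.

The plan of using an auxiliary surface with a line of multiplicity $n-2$ and $\ell$ pairs of nodes is due to Ciliberto and Galati, and our rescaling is their degeneration written in a chart. Combining a rescaling with the implicit function theorem is the principle of Viro's patchworking, in the form given by Shustin for singular hypersurfaces (see \cite{Sh} and \cite[\S 4.2]{GLS}). A rescaling is also used in \cite[\S 4]{Kl}. The description of surfaces with an $(n-2)$--fold line by a symmetric matrix is classical, as is the presence of two nodes on a double fibre (see \cite[\S 3]{Do}). For $n=4$ the auxiliary surface is Pl\"ucker's complex surface. What we add is mainly the existence and independence arguments of Section \ref{sec:conic}, and Theorem \ref{thm:max}.

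\section{A rescaling argument}\label{sec:scale}

\subsection{The set--up}
We split the coordinates of $\mathbb P^3$ into two groups $(v,\zeta)$. Except in \S\ref{ssec:point}, these will be $v=(x,y)$ and $\zeta=(z,w)$. Put
$$
R=\{v=0\},\qquad U=\{\zeta\neq0\}\subset\mathbb P^3 .
$$
Let $H$ be the space of forms of degree $n$, and $H_j$ the subspace of those that are homogeneous of degree $j$ in $v$. We write $F_j$ for the component of $F\in H$ in $H_j$, and $H_{\leq j}=H_0\oplus\dots\oplus H_j$. Fix $m$ with $2\leq m\leq n$, and for $t\in\mathbb C^*$ set
$$
(\rho_tF)(v,\zeta)=t^{-m}F(tv,\zeta)=\sum_j t^{j-m}F_j(v,\zeta).
$$
The projectivity $[v:\zeta]\mapsto[tv:\zeta]$ carries $\{\rho_tF=0\}$ onto $\{F=0\}$.

In this section $S=\{F=0\}$ is a surface satisfying the following condition.
\begin{itemize}
\item[$(*)$] One has $F_j=0$ for $j<m$, the surface $S$ is smooth off $R$, and $Q:=F_m$ has no critical point $(v,\zeta)$ with $v\neq0$ and $\zeta\neq0$.
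\end{itemize}
In particular $\rho_tF\to Q$ as $t\to0$.

\subsection{Nodal deformations}
The first lemma is standard.

\begin{lemma}\label{lem:ift}
Let $P_1,\dots,P_\delta$ be nodes of a surface $\{G=0\}$, with $G\in H$, imposing independent conditions on a subspace $W\subset H$. Then there are disjoint neighbourhoods $B_i$ of the $P_i$, and a holomorphic map $\kappa$ from a neighbourhood of $G$ in $H$ to $W$ with $\kappa(G)=0$, such that $\{G'+\kappa(G')=0\}$ has exactly one singular point in each $B_i$. This point is a node, and it tends to $P_i$ as $G'\to G$.
\end{lemma}

\begin{proof}
Work in an affine chart around $P_i$. The Hessian of $G$ at $P_i$ is invertible. Hence every $G'$ near $G$ has a unique critical point $P_i(G')$ in a small ball $B_i$, and this point is nondegenerate and depends holomorphically on $G'$. The critical value $c_i(G')=G'(P_i(G'))$ vanishes at $G$, and its differential there is $K\mapsto K(P_i)$. By hypothesis the differential of $(c_1,\dots,c_\delta)$ maps $W$ onto $\mathbb C^\delta$. The implicit function theorem now gives $\kappa$ with $c_i(G'+\kappa(G'))=0$ for all $i$.
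\end{proof}

The second lemma will exclude unwanted singular points.

\begin{lemma}\label{lem:escape}
Consider sequences $F^k\to F$ in $H$ and $t_k\to0$ in $\mathbb C^*$ such that $G^k:=\rho_{t_k}F^k$ converges to a form $G$. If $P^k$ is a singular point of $\{G^k=0\}$, then every accumulation point of $(P^k)$ is a singular point of $\{G=0\}$ lying in $U$.
\end{lemma}

\begin{proof}
An accumulation point is singular by continuity. If it is not in $U$, then along a subsequence $P^k=[v_k:\zeta_k]$ with $|v_k|=1$ and $\zeta_k\to0$. The points $[t_kv_k:\zeta_k]$ are singular on $\{F^k=0\}$, so they approach $R$. This means that $\zeta_k\neq0$ for large $k$, and that $s_k:=t_k/|\zeta_k|\to0$. Now $(v_k,\zeta_k/|\zeta_k|)$ is a critical point of
$$
\rho_{s_k}F^k=\sum_{j<m}|\zeta_k|^{m-j}G^k_j+\sum_{j\geq m}s_k^{j-m}F^k_j,
$$
and these forms tend to $Q$. So $Q$ has a critical point with $|v|=|\zeta|=1$, contrary to $(*)$.
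\end{proof}

\begin{proposition}\label{prop:scale}
Let $G\in Q+H_{\leq m-1}$. Assume that the singular locus of $\{G=0\}\cap U$ consists of $\delta$ nodes $P_i=[v_i:\zeta_i]$, imposing independent conditions on $H_{\leq m}$. Then $S$ is a limit of surfaces in a regular component of $V_{n,\delta}$, whose nodes tend to the points $[0:\zeta_i]$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:ift} with $W=H_{\leq m}$, and for small $t\neq0$ put
$$
K_t=\kappa(G+\rho_tF-Q),\qquad G^t=G+\rho_tF-Q+K_t .
$$
Then $K_t\to0$ and $G^t\to G$ as $t\to 0$. Since $\rho_{1/t}$ multiplies $H_j$ by $t^{m-j}$, we also have
$$
F^t:=\rho_{1/t}G^t=F+\rho_{1/t}(G-Q)+\rho_{1/t}K_t\longrightarrow F .
$$
By Lemma \ref{lem:escape}, for small $t$ all the singular points of $\{G^t=0\}$ lie in $\bigcup B_i$. Hence they are exactly $\delta$ nodes, tending to the $P_i$. They impose independent conditions on $H$, since this is an open condition. Thus the projectively equivalent surface $\{F^t=0\}$ lies in a regular component of $V_{n,\delta}$, and its nodes tend to the points $[0:\zeta_i]$. There are finitely many components, so one of them occurs along a sequence $t\to0$.
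\end{proof}

\section{Some conic bundles in $\mathbb P^3$}\label{sec:conic}

In this section we construct the form $G$ required by Proposition \ref{prop:scale} when $R$ is the line $x=y=0$, $m=2$ and $n\geq 3$. We are given
$$
Q=ax^2+2bxy+cy^2,
$$
where $a,b,c$ are forms of degree $n-2$ in $z,w$. We assume that $\Delta:=ac-b^2$ has $2n-4$ distinct zeros on $R$. Then $a,b,c$ have no common zero. So, after a general linear change of $x,y$, we may assume that $a$ vanishes at no zero of $\Delta$.

\subsection{The discriminant}
The elements of $Q+H_{\leq1}$ are the forms
$$
G=Q+2dx+2ey+f=(x,y,1)\,M\,(x,y,1)^T,\qquad
M=\begin{pmatrix}a&b&d\\ b&c&e\\ d&e&f\end{pmatrix},
$$
where $d,e,f$ are forms in $z,w$ of degrees $n-1,n-1,n$. They make up an affine space of dimension $3n+1$. The projection $U\to R$ exhibits $\Sigma:=\{G=0\}\cap U$ as a family of affine conics, whose discriminant $D:=\det M$ is a form of degree $3n-4$. When working near a point of $R$, we tacitly set $z=1$ or $w=1$. Expanding, one checks that
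\begin{gather}
aD=\Delta\,(af-d^2)-(ae-bd)^2,\label{eq:D}\\
aG=X^2+\Delta Y^2+\frac{aD}{\Delta},\qquad\text{where}\quad X=ax+by+d,\quad Y=y+\frac{ae-bd}{\Delta}.\label{eq:G}
\end{gather}

\begin{lemma}\label{lem:sing}
The singular points of $\Sigma$ lie over multiple zeros of $D$. The form $Q$ has no critical point with $(x,y)\neq0$ and $(z,w)\neq0$.
\end{lemma}

\begin{proof}
Let $N(\tau)$ be a symmetric matrix of holomorphic functions of one variable, and suppose that the function $\xi^TN(\tau)\xi$ has a critical point $(\xi_0,0)$ with $\xi_0\neq0$. Take $\xi_0$ as first basis vector. Then $\tau$ divides the first row and the first column of $N$, and $\tau^2$ divides $N_{11}$. Hence $\tau^2$ divides $\det N$. The two assertions are the cases $N=M$ and $N=\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$.
\end{proof}

\begin{lemma}\label{lem:disc}
One has:
\begin{itemize}
\item[(i)] if $D$ is identically zero, then $G=Q(x+\lambda,y+\mu)$ for some linear forms $\lambda,\mu$ in $z,w$;
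\item[(ii)] every effective divisor of degree $3n-4$ on $R$ is the divisor of $D$ for some choice of $d,e,f$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:D}, $\Delta$ divides $(ae-bd)^2$. Being squarefree, it divides $ae-bd$. By symmetry it divides $cd-be$. So
$$
\lambda=\frac{cd-be}{\Delta},\qquad \mu=\frac{ae-bd}{\Delta}
$$
are linear forms, and they satisfy $a\lambda+b\mu=d$ and $b\lambda+c\mu=e$. Hence $G=Q(x+\lambda,y+\mu)+f'$ with $f'\in H_0$. A translation of $x,y$ does not change $D$, so $D=\Delta f'$ and $f'=0$.

(ii) Requiring $D$ to vanish on the given divisor imposes $3n-4$ polynomial equations on $(d,e,f)\in\mathbb C^{3n+1}$. The origin is a solution, so the set of solutions has dimension at least $5$. By (i), the solutions with $D\equiv0$ form a set of dimension at most $4$. Any other solution has the required divisor, because $\deg D=3n-4$.
\end{proof}

\subsection{Nodes and their independence}

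\begin{proposition}\label{prop:conic}
Let $p_1,\dots,p_\ell$ be distinct zeros of $\Delta$. One can choose $d,e,f$ so that the singular locus of $\Sigma$ consists of $2\ell$ nodes, two over each $p_i$, which impose independent conditions on $H_{\leq1}$.
\end{proposition}

\begin{proof}
Pick a point $p_0\in R$ different from $p_1,\dots,p_\ell$. By Lemma \ref{lem:disc} we can arrange that
$$
\operatorname{div}(D)=2p_1+\dots+2p_\ell+\epsilon p_0 .
$$
By Lemma \ref{lem:sing}, $\Sigma$ can be singular only over $p_1,\dots,p_\ell$. At such a point $p_i$ the form $ae-bd$ vanishes, by \eqref{eq:D}. So $X,Y,\Delta$ are holomorphic coordinates on the part of $U$ over a small disc around $p_i$. By \eqref{eq:G}, the equation of $\Sigma$ there is
$$
X^2+\Delta\,(Y^2+h)=0,
$$
where $h=aD/\Delta^2$ is holomorphic on the disc and $h(p_i)\neq0$. The singular points over $p_i$ are therefore the two points $X=\Delta=Y^2+h=0$. At each of them $X,\Delta,Y^2+h$ are local coordinates, so they are nodes.

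We turn to independence. Identify $\Lambda_1x+\Lambda_2y+\Lambda_3\in H_{\leq1}$ with the column $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)^T$, and let $Z\subset H_{\leq 1}$ be the subspace of forms vanishing at the nodes. Since $\dim H_{\leq1}=3n+1=2\ell+5+\epsilon$, we must show that $\dim Z\leq5+\epsilon$.

For $1\leq i\leq \ell$, the conic over $p_i$ is the double line $X^2=0$, so the image of $M(p_i)$ is spanned by the vector of coefficients of $X$. An element of $Z$ vanishes at two points of this line, hence on the whole line. So every $\Lambda\in Z$ satisfies
\begin{equation}\label{eq:im}
\Lambda(p)\in\operatorname{Im}M(p)
\end{equation}
for $p=p_1,\dots,p_\ell$. If $\epsilon=1$, then $p_0$ is a simple zero of $D$, so $M(p_0)$ has rank $2$ and \eqref{eq:im} at $p_0$ is one linear condition. Thus, on a subspace $Z'\subset Z$ of codimension at most $\epsilon$, condition \eqref{eq:im} holds at all the zeros of $D$.

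The adjugate of $M$ vanishes at $p_1,\dots,p_\ell$, where $M$ has rank one. Hence $M^{-1}=\operatorname{adj}(M)/D$ has only simple poles. Let $\Lambda\in Z'$, and let $\tau$ be a local parameter at a zero of $D$. By \eqref{eq:im} we can write $\Lambda=M\xi+\tau\Lambda'$ with $\xi$ constant and $\Lambda'$ holomorphic. Then
$$
M^{-1}\Lambda=\xi+\tau M^{-1}\Lambda'
$$
is holomorphic. So $M^{-1}\Lambda$ has no poles on $R$. By Cramer's rule its entries are homogeneous of degrees $1,1,0$ in $z,w$, so they are two linear forms and a constant. Since $\Lambda\mapsto M^{-1}\Lambda$ is injective, we get $\dim Z'\leq5$, as required.
\end{proof}

\section{Surfaces with a double line}\label{sec:line}

Let $S=\{F=0\}$ be a surface of degree $n\geq3$ that is singular along $R=\{x=y=0\}$. Then $F=Q+F_3+\dots+F_n$, with $Q=ax^2+2bxy+cy^2$. As before, put $\Delta=ac-b^2$. We recall how ordinary singularities are read off from $\Delta$.

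\begin{lemma}\label{lem:ord}
The surface $S$ has ordinary singularities along $R$ if and only if $\Delta$ has $2n-4$ distinct zeros. In this case the zeros are the pinch points.
\end{lemma}

\begin{proof}
The form $Q$ is the class of $F$ in $\mathcal I_R^2/\mathcal I_R^3=\operatorname{Sym}^2(\mathcal I_R/\mathcal I_R^2)$. So a change of local coordinates or of local equation multiplies $\Delta$ by a unit. For $xy$ and $x^2-zy^2$, the order of $\Delta$ is $0$ and $1$ respectively.

Conversely, let $\Delta$ have order at most $1$ at $p$. We may assume $a(p)\neq0$. Write $F=\tilde ax^2+2\tilde bxy+\tilde cy^2$, where $\tilde a,\tilde b,\tilde c$ restrict to $a,b,c$ on $R$. Then $\tilde aF=(\tilde ax+\tilde by)^2+(\tilde a\tilde c-\tilde b^2)y^2$, which is a normal crossing if $\Delta(p)\neq0$ and a pinch point otherwise.
\end{proof}

Note that $\ell\leq2n-4$ for all $n\geq3$. Let $\mathcal F_n$ be the family of all surfaces of degree $n$ that are singular along some line.

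\begin{theorem}\label{thm:main}
Let $S\subset\mathbb P^3$ be any surface of degree $n\geq3$ with ordinary singularities along a line $R$ and smooth elsewhere. Let $p_1,\dots,p_\ell$ be any $\ell$ of its pinch points. Then $S$ is a limit of surfaces in a regular component of $V_{n,3n-4-\epsilon}$, with two nodes tending to each $p_i$. Moreover, there is a regular component of $V_{n,3n-4-\epsilon}$ whose closure contains the whole of $\mathcal F_n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ord}, the results of Section \ref{sec:conic} apply to $Q$. By Lemma \ref{lem:sing}, $S$ satisfies $(*)$ with $m=2$. The first assertion is then Proposition \ref{prop:scale}, applied to the form $G$ given by Proposition \ref{prop:conic}.

The family $\mathcal F_n$ is irreducible, being the image of a projective bundle over the Grassmannian of lines. Its general member is smooth off the line by Bertini's theorem, and has squarefree $\Delta$ (this open condition holds for $b=0$ and $a,c$ general). So the closures of the finitely many regular components cover a dense subset of $\mathcal F_n$, and one of them contains $\mathcal F_n$.
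\end{proof}

\section{Two complements}\label{sec:compl}

\subsection{The maximal number of nodes}
Here we use one external result, due to Grothendieck (see \cite{Sl}). In a deformation of a rational double point with Dynkin diagram $\Gamma$, the singularities of a nearby fibre are rational double points, and the disjoint union of their diagrams is an induced subgraph of $\Gamma$. In particular, if $\Gamma$ has $r$ vertices, the point is a limit of at most $r$ nodes, and of at most $r-1$ nodes if $r\geq2$.

\begin{theorem}\label{thm:max}
For $S$ as in Theorem \ref{thm:main}, one has $\delta_S=3n-4-\epsilon$.
\end{theorem}

\begin{proof}
Let $F^k\to F$ be equations of surfaces in $V_{n,\delta}$. We must show that $\delta\leq2\ell$.

Since $\Delta\neq0$, the map $(\lambda,\mu)\mapsto\lambda Q_x+\mu Q_y$ from pairs of linear forms in $z,w$ to $H_1$ is injective. Let $T$ be a complement of its image. This map is the differential at the origin of $(\lambda,\mu)\mapsto (F(x+\lambda,y+\mu))_1$. So, by the implicit function theorem, after substitutions $(x,y)\mapsto(x+\lambda_k,y+\mu_k)$ with $\lambda_k,\mu_k\to0$, we may assume that $F^k_1\in T$.

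Fix a norm on $H$ and put
$$
t_k=\max\big(\|F^k_0\|^{1/2},\,\|F^k_1\|\big).
$$
Then $t_k\to0$, and $t_k\neq0$ because $\{F^k=0\}$ is not singular along $R$. Along a subsequence, $\rho_{t_k}F^k$ converges to a form $G=Q+G_1+G_0$ with $G_1\in T$ and $G\neq Q$. The discriminant $D$ of $G$ is not identically zero. Otherwise Lemma \ref{lem:disc}(i) would give $G=Q(x+\lambda,y+\mu)$ with $\lambda Q_x+\mu Q_y\in T$, whence $\lambda=\mu=0$ and $G=Q$.

By Lemma \ref{lem:escape} we may assume that each of the $\delta$ nodes of $\{\rho_{t_k}F^k=0\}$ converges to a singular point of $\Sigma=\{G=0\}\cap U$. By Lemma \ref{lem:sing}, such a point lies over a zero $p$ of $D$ of order $\nu_p=\nu\geq2$. There are two cases.

If $\Delta(p)\neq0$, the quotients $\lambda,\mu$ in the proof of Lemma \ref{lem:disc} are holomorphic near $p$, and $G=Q(x+\lambda,y+\mu)+D/\Delta$. So $\Sigma$ has a single singular point over $p$, of type $\mathsf A_{\nu-1}$. It is a limit of at most $\nu-1$ nodes.

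If $\Delta(p)=0$, then by \eqref{eq:D} and \eqref{eq:G} the equation of $\Sigma$ over a disc around $p$ is
$$
X^2+\Delta Y^2+h\Delta^{\nu-1}=0,\qquad h(p)\neq0 .
$$
For $\nu=2$ there are two nodes over $p$. For $\nu\geq3$ there is a single singular point, of type $\mathsf D_\nu$ (with $\mathsf D_3=\mathsf A_3$), which is a limit of at most $\nu-1$ nodes.

In every case at most $2\lfloor\nu_p/2\rfloor$ nodes converge to points over $p$. Since $\sum_p\nu_p\leq3n-4$, we conclude that $\delta\leq\sum_p2\lfloor\nu_p/2\rfloor\leq2\ell$.
\end{proof}

\begin{remark}
For odd $n$ it follows that $\mathcal F_n$ is not contained in the closure of any component of $V_{n,3n-4}$, regular or not. This answers the question in \cite[Rem.~5.9]{CG} in the negative.
\end{remark}

\subsection{The case of a multiple point}\label{ssec:point}
We now apply Section \ref{sec:scale} with $v=(x,y,z)$ and $\zeta=w$, so that $R$ is a point.

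\begin{corollary}[{\cite[Thm.~3.3]{CG}}]\label{cor:point}
Let $n\geq m\geq2$. Suppose that the nodes of some surface in $V_{m,\delta}$ impose independent conditions on forms of degree $m-1$. Then there is a regular component of $V_{n,\delta}$ whose closure contains all surfaces of degree $n$ with a point of multiplicity $m$.
\end{corollary}

\begin{proof}
Let $\{g=0\}$ be the given surface. Choose coordinates so that the plane $w=0$ cuts it along a smooth curve $q_0(x,y,z)=0$. The nodes then lie in $U$, and impose independent conditions on the space $W$ of forms of degree $m$ divisible by $w$.

For a ternary form $q$ near $q_0$, apply Lemma \ref{lem:ift}, in degree $m$, to $g+q-q_0$. This gives a form $g_q\equiv q \pmod w$, close to $g$, whose surface has $\delta$ nodes in $U$, still independent on $W$. By compactness it has no other singular point.

If $F=w^{n-m}q+F_{m+1}+\dots+F_n$ defines a surface smooth off $R$, then $(*)$ holds, and Proposition \ref{prop:scale} applies with $G=w^{n-m}g_q$. All the nodes of the resulting surfaces tend to $R$. By Bertini's theorem these forms $F$ are Zariski dense in $H_m\oplus\dots\oplus H_n$, so the closure of one regular component contains all the surfaces defined by this space. That component is invariant under the connected group $\mathrm{PGL}_4(\mathbb C)$, which finishes the proof.
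\end{proof}

\end{document}
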